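# Coded Labels for Connectivity under Many Color Faults

Claude

*Autonomous unpublished manuscript*

## Abstract

In the color fault model, the edges of an $n$-vertex graph $G$ are colored arbitrarily, and the failure of a color removes its whole class. A labeling scheme gives a short string to every vertex and color. The strings of $u$, $v$ and a set $F$ of at most $f$ colors must reveal whether $u$ and $v$ are connected in $G-F$. Petruschka, Sapir and Tzalik proved that $\tilde O(n^{1-1/2^f})$ bits suffice and that $\Omega(n^{1-1/(f+1)})$ bits are necessary. They asked whether this gap, which is exponential in $f$, can be closed.

We show that the exponent is $1-1/\mathrm{poly}(f)$ whenever the treewidth is polynomially smaller than $n$. For graphs of treewidth $\tau$, we give deterministic labels of
$$\tilde O\big(f^2 n\,(\tau/n)^{\Omega(1/(f^2\log 2f))}\big)$$
bits. This covers planar and minor-free graphs, and the graphs used in the lower bound. Conversely, with one extra fault, every topology of treewidth $n^{1-o(1)}$ is as hard as arbitrary graphs on $n^{1-o(1)}$ vertices.

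For arbitrary graphs we determine the amortized label length. When many graphs on the same vertices and colors are labeled together, the optimum is $\tilde\Theta(n^{1-1/(f+1)})$ bits per graph, for every constant $f$. We also obtain labels of $\tilde O(n^{1-\Omega(1/(f^2\log 2f))})$ bits that report exact distances in unweighted planar graphs under $f$ color faults.

The main tool is coded caching. A label stores sums of data belonging to different fault sets, and the decoder cancels the unwanted terms using the labels of the failed colors. The case of a single graph of nearly linear treewidth remains open.

## 1 Introduction

A fault-tolerant labeling scheme spreads a data structure over the elements of a graph. A query names two vertices and a few failed elements, and the decoder sees nothing except their labels. The goal is to minimize the length of the longest label.

Courcelle and Twigg [CT07] initiated the study of such schemes. For failures of individual edges or vertices, very short connectivity labels are now known in all graphs. Dory and Parter [DP21] gave randomized polylogarithmic labels for any number of edge faults. Long, Pettie and Saranurak [LPS26] recently achieved $O(\log^2 n)$ bits deterministically. For $f$ vertex faults, $\mathrm{poly}(f,\log n)$ bits suffice [PPP24, LPS25].

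Correlated failures are far more expensive. In the *color fault* model [PST24a], one failure deletes all edges of a color. Petruschka, Sapir and Tzalik [PST24b] showed that the optimal label length for one color fault is $\tilde\Theta(\sqrt n)$. For constant $f\ge2$, they placed it between
$$\Omega(n^{1-1/(f+1)})\qquad\text{and}\qquad\tilde O(n^{1-1/2^f}).$$
Here and below, $\tilde O$ hides factors polylogarithmic in $fn$. Their lower bound holds already for simple planar graphs of treewidth two. Closing the gap is their first open problem. We know of no published improvement of either exponent.

The term $2^f$ is caused by colors with many edges. Such a color cannot store the edge-fault labels of its class. The other labels therefore prepare for its failure in advance, by keeping a separate copy of their data for each large color that might fail. Doing this recursively halves the saving in the exponent with each additional fault. We avoid keeping separate copies.

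**Related Work on Coded Caching.** Maddah-Ali and Niesen [MN14] observed that one XOR can serve many receivers if each has cached the terms it does not want. Li, Maddah-Ali, Yu and Avestimehr [LMYA18] used the idea in distributed computing, where a receiver recomputes the unwanted terms from cached inputs. Our decoders do the same. The underlying combinatorial objects are the placement delivery arrays of Yan, Cheng, Tang and Chen [YCTC17].

Shanmugam, Tulino and Dimakis [STD17] obtained arrays of polynomial size from the Ruzsa–Szemerédi graphs of Alon, Moitra and Sudakov [AMS12]. The parameters stated in [AMS12] would again give an exponential dependence on $f$. We therefore prove a version with the parameters we need. It combines their lattice geometry with shifts along nearly orthogonal vectors, an idea from Fischer et al. [FLN+02].

### 1.1 Our Results

All our schemes are deterministic and answer every query correctly.

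#### 1.1.1 Graphs of Sublinear Treewidth

Our main result replaces $2^f$ by a nearly quadratic function of $f$.

**Theorem 1.1 (Sublinear treewidth, informal).** *Graphs of treewidth at most $n^{1-\alpha}$ have connectivity labels for $f$ color faults of length $\tilde O(f^2n^{1-\Omega(\alpha/(f^2\log 2f))})$.*

Planar graphs, and graphs excluding a fixed minor, have treewidth $O(\sqrt n)$ [AST90]. The hypothesis also allows graphs containing expanders on $n^{0.99}$ vertices. For each fixed $0<\alpha<1$, the theorem and the lower bound of [PST24b] show that the optimal exponent is $1-1/f^{\Theta(1)}$. The labels stay sublinear for $f=o(\sqrt{\log n}/\log\log n)$, whereas the earlier bound requires $f=O(\log\log n)$.

The improvement concerns the dependence on $f$, and we have not optimized constants. For planar graphs, our explicit exponent is smaller than $1-1/2^f$ from $f=25$ on.

A small example shows the idea. Suppose the graph has two pieces $P_1,P_2$, and two large colors $1,2$, one of which fails. A small color needs to supply the edge-fault labels $\Phi(a,j)$ of its edges in $P_j-a$. There are four such strings. Let color $1$ store $P_1$, and let color $2$ store $P_2$. The small color then stores only
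$$\Phi(1,2)\oplus\Phi(2,1).$$
If color $1$ fails, the decoder has $P_1$. It computes $\Phi(1,1)$ and $\Phi(2,1)$, and recovers $\Phi(1,2)$ by cancellation.

In the full scheme there are up to $K$ large colors, so a small color must prepare for $K^f$ scenarios. Coding reduces this overhead from $K^f$ to $\sqrt K$. The small color can afford that, because it has at most a $1/K$ fraction of the edges.

#### 1.1.2 General Graphs

Two results address the graphs that Theorem 1.1 leaves out. The first shows that each of them already contains the general problem.

**Theorem 1.2 (Large treewidth, informal).** *A scheme for $f+1$ color faults on any one $n$-vertex topology of treewidth at least $n^{1-\alpha}$ yields a scheme for $f$ color faults on all graphs with $\tilde\Omega(n^{1-2\alpha}/f)$ vertices. The label length grows by a constant factor.*

The second shows that the lower bound of [PST24b] is tight for all graphs in an amortized sense.

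**Theorem 1.3 (Amortized length, informal).** *Fix $f$. Suppose sufficiently many graphs share their vertices and palette, and each query is to be answered in all of them. Then the optimal label length is $\tilde\Theta(n^{1-1/(f+1)})$ bits per graph.*

In particular, two color faults cost $\tilde\Theta(n^{2/3})$ bits per graph. It was shown in [PST24b, Appendix E] that a certain kind of reduction from indexing cannot improve the lower-bound exponent. Theorem 1.3 extends this barrier to every argument whose bound adds up over independent instances.

#### 1.1.3 Exact Distances

It was also asked in [PST24b] whether labels can report approximate distances under color faults. In unweighted planar graphs our method gives exact distances.

**Theorem 1.4 (Planar distances, informal).** *Unweighted planar graphs have exact distance labels for $f$ color faults of length $\tilde O(fn^{1-\Omega(1/(f^2\log 2f))})$.*

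Table 1 collects the bounds.

| Setting | Upper bound | Lower bound |
|---|---|---|
| All graphs | $\tilde O(n^{1-1/2^f})$, [PST24b] | $\Omega(n^{1-1/(f+1)})$, [PST24b] |
| Treewidth $\le n^{1-\alpha}$ | $\tilde O(n^{1-\Omega(\alpha/(f^2\log 2f))})$, Thm 4.1 | $\Omega(n^{1-1/(f+1)})$, [PST24b] |
| All graphs, amortized | $\tilde O(n^{1-1/(f+1)})$, Thm 5.1 | $\Omega(n^{1-1/(f+1)})$, Thm 5.2 |
| Planar, exact distances | $\tilde O(n^{1-\Omega(1/(f^2\log 2f))})$, Thm 6.1 | $\Omega(n^{1-1/(f+1)})$, [PST24b] |

*Table 1: Label lengths in bits, for constant $f$.*

## 2 Preliminaries

**Colored Graphs.** Graphs are undirected and loopless, and may have parallel edges. Vertices have identifiers in $[n]$, where $n\ge2$, and each edge has one color. The graph $G-F$ is obtained by deleting the edges with colors in $F$. For a tuple $\mathbf a$ of color names, $G-\mathbf a$ deletes the colors occurring in it. A name that belongs to no edge has no effect. The *topology* of $G$ is the uncolored graph.

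We treat edge colors. The subdivision reduction of [PST24b, Section 2] does not raise the treewidth above $\max\{\tau,2\}$, so for constant $f$ our main theorem also holds for vertex colors.

**Certificates and Edge Faults.** We use two known results.

**Theorem 2.1** ([PST24a, Theorem 21]). *Every colored $n$-vertex graph $G$ has a spanning subgraph $H$ with $O(fn\log n)$ edges such that $G-F$ and $H-F$ have the same connected components whenever $|F|\le f$.*

**Theorem 2.2** ([LPS26]). *There is a deterministic scheme assigning $O(\log^2 n)$-bit labels to the vertices and edges of an $n$-vertex graph $G$ with the following property. For all vertices $u,v$ and every edge set $E'$, the labels of $u$, $v$ and the edges of $E'$ determine whether $u$ and $v$ are connected in $G-E'$.*

For a multigraph with $m$ edges, subdivide each edge and give it the label of one of its halves. The length becomes $O(\log^2(n+m))$. We call these *edge-fault labels*. They are a function of the graph, so a decoder that knows a graph can recompute them.

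**Divisions.** A *division* partitions the edges of $G$ into sets, which may be empty. Each set together with its endpoints is a *piece*. A vertex of a piece is a *boundary vertex* if it also lies in another piece. The *record* of a piece lists its index, its edges with their endpoints and color names, and its boundary vertices.

A graph of treewidth $\tau\ge1$ has a path decomposition with bags of size $O(\tau\log n)$ [KS93]. This gives the divisions we need.

**Lemma 2.3.** *Suppose $G$ has at most $m$ edges and a path decomposition with bags of size at most $w$. For every $N\ge1$, it has a division into $N$ pieces, each with at most $\lceil m/N\rceil$ edges and at most $2w$ boundary vertices.*

*Proof.* Assign each edge to a bag containing its endpoints. Sort the edges by the positions of their bags, and cut the list into $N$ consecutive blocks of size at most $\lceil m/N\rceil$.

The bags containing a vertex are consecutive. So a vertex shared by a block and an earlier block lies in the bag of the block's first edge. Likewise, a vertex shared with a later block lies in the bag of its last edge. ∎

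Consider a query $\langle u,v,F\rangle$. We ignore the trivial cases where $u=v$ or one of them is isolated in $G$. The *terminals* of a piece are its boundary vertices, together with $u$ and $v$ if they belong to it.

**Observation 2.4.** *For each piece $P$, join every two terminals $x,y$ that are connected in $P-F$ by an edge of length $\operatorname{dist}_{P-F}(x,y)$. The $u$–$v$ distance in the resulting graph is $\operatorname{dist}_{G-F}(u,v)$. In particular, connectivity among the terminals of each piece determines whether $u$ and $v$ are connected in $G-F$.*

*Proof.* Every new edge represents a path in $G-F$. Conversely, cut a $u$–$v$ path of $G-F$ wherever two consecutive edges belong to different pieces. Each resulting subpath joins two terminals within one piece. ∎

## 3 Coded Delivery

In this section we construct the code used by all our schemes.

### 3.1 Arrays and the Delivery Lemma

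The following is a placement delivery array [YCTC17], in notation convenient for us.

**Definition 3.1.** A *$(K,M,R,p)$-array* consists of:

- a set $Y$ of size $M$, and a set $Z$ of size at most $RM$;
- sets $S_1,\dots,S_K\subseteq Y$, each of size at most $pM$;
- an element $z(a,y)\in Z$ for every $a\in[K]$ and $y\in Y\setminus S_a$.

These must satisfy
$$z(a,y)=z(a',y')\ \text{ and }\ (a,y)\ne(a',y')\quad\Longrightarrow\quad y'\in S_a. \tag{1}$$

In our application a receiver is a tuple of failed colors. A tuple has no label of its own, so its cache must be a union of caches held by single colors. The $f$-th power of an array has this property.

**Lemma 3.2 (Delivery).** *Fix a $(K,M,R,p)$-array and an integer $f\ge1$, and let $N=M^f$. There are sets $\mathcal S(1),\dots,\mathcal S(K)\subseteq[N]$, each of size at most $fpN$, with the following property.*

*For every function $\Phi:[K]^f\times[N]\to\{0,1\}^\ell$ there is a string $\mathsf{Msg}(\Phi)$ of at most $R^fN\ell$ bits. For every $\mathbf a\in[K]^f$, the values $\Phi(\mathbf a,1),\dots,\Phi(\mathbf a,N)$ can be computed from $\mathbf a$, $\mathsf{Msg}(\Phi)$, and the values*
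$$\Phi(\mathbf a',j)\qquad\text{for }\mathbf a'\in[K]^f,\quad j\in\mathcal S(a_1)\cup\dots\cup\mathcal S(a_f).$$

*Proof.* Identify $[N]$ with $Y^f$, and set
$$\mathcal S(a)=\{\mathbf y\in Y^f: y_i\in S_a\text{ for some }i\}.$$
A union bound gives $|\mathcal S(a)|\le fpN$.

Call $(\mathbf a,\mathbf y)$ *active* if $y_i\notin S_{a_i}$ for all $i$. The *address* of an active pair is $(z(a_1,y_1),\dots,z(a_f,y_f))\in Z^f$. For each element of $Z^f$, the message stores the XOR of $\Phi(\mathbf a,\mathbf y)$ over all active pairs with that address. Its length is $|Z|^f\ell\le R^fN\ell$.

Fix $\mathbf a$ and $\mathbf y$. If the pair is not active, then $\mathbf y\in\mathcal S(a_i)$ for some $i$, and its value is given.

Otherwise, let $(\mathbf a',\mathbf y')$ be any other active pair with the same address. For some $i$ we have $(a_i,y_i)\ne(a'_i,y'_i)$ and $z(a_i,y_i)=z(a'_i,y'_i)$. By (1), $y'_i\in S_{a_i}$, so $\mathbf y'\in\mathcal S(a_i)$. Thus every term at this address other than $\Phi(\mathbf a,\mathbf y)$ is given and can be cancelled. ∎

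The sets $\mathcal S(a)$ do not depend on $\Phi$. The same caches therefore serve any number of different messages.

### 3.2 An Array from Lattice Points

We need $R^f$ to be much smaller than $K$, while $p$ is small and $M$ is not too large.

**Lemma 3.3.** *For all integers $d,s\ge1$ there is a $(K,M,R,p)$-array with*
$$K=\lceil e^{d/8}\rceil,\qquad 3^d\le M\le(21\sqrt s)^d,\qquad R=e^{d/(2s)},\qquad p=2e^{-d/(256s)}.$$

*Proof.* We use Hoeffding's inequality for independent uniform signs $\xi_i$: for $h>0$,
$$\Pr\Big[\sum_i b_i\xi_i\ge h\Big]\le\exp\big(-h^2/(2\|b\|^2)\big).$$

***The shifts.*** Take a maximal subset of $\{-1,1\}^d$ in which distinct vectors have inner product at most $d/2$. Each chosen vector excludes at most an $e^{-d/8}$ fraction of the cube, including itself. So the subset contains $K$ distinct vectors $x_1,\dots,x_K$.

***The radius.*** Let $B(t)=\{y\in\mathbb Z^d:\|y\|^2\le t\}$. Halving each coordinate and rounding towards zero maps $B(4t)$ into $B(t)$, and each point has at most $3^d$ preimages. Hence $|B(4t)|\le3^d|B(t)|$.

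The interval from $2ds$ to $8ds$ consists of $3s$ steps of length $2d$. Some step therefore starts at a value $t\in[2ds,8ds]$ with
$$|B(t+2d)|\le3^{d/(3s)}|B(t)|\le e^{d/(2s)}|B(t)|.$$
Set $Y=B(t)$ and $Z=B(t+2d)$. This gives the claimed $R$.

***The array.*** Define
$$S_a=\{y\in Y:|\langle x_a,y\rangle|\ge d/4\},\qquad z(a,y)=y+x_a.$$
For $y\in Y\setminus S_a$ we have $\|y+x_a\|^2<t+d+d/2$, so $z(a,y)\in Z$.

Suppose $y+x_a=y'+x_{a'}$, where $y\notin S_a$ and $(a,y)\ne(a',y')$. Then $a\ne a'$, and
$$\langle x_a,y'\rangle=\langle x_a,y\rangle+d-\langle x_a,x_{a'}\rangle>-\frac d4+d-\frac d2=\frac d4.$$
Thus $y'\in S_a$, which proves (1).

***The sizes.*** The set $Y$ is invariant under changing the signs of coordinates. Choose $y\in Y$ uniformly and condition on the absolute values of its coordinates. Since $\|y\|^2\le8ds$, Hoeffding's inequality gives
$$\frac{|S_a|}{|Y|}\le2\exp\Big(-\frac{(d/4)^2}{16ds}\Big)=2e^{-d/(256s)}.$$

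As $t\ge d$, the set $Y$ contains $\{-1,0,1\}^d$, so $M\ge3^d$. Every $y\in Y$ has $\ell_1$-norm at most $d\sqrt{8s}$. Therefore
$$M\le2^d\binom{\lfloor d\sqrt{8s}\rfloor+d}{d}\le\big(2e(\sqrt{8s}+1)\big)^d\le(21\sqrt s)^d.\qquad∎$$

We fix one such array for each pair $(d,s)$, so a decoder can reconstruct it from these two numbers.

## 4 Labels and Treewidth

### 4.1 Upper Bound

**Theorem 4.1.** *Let $f\ge1$ and*
$$\gamma=\frac{1}{2048f^2\ln(200f)}.$$
*There is a deterministic labeling scheme for connectivity under $f$ color faults that assigns labels of $\tilde O(f^2n(\tau/n)^\gamma)$ bits to every colored $n$-vertex graph of treewidth $\tau\ge1$.*

*Proof.* ***Preprocessing.*** Replace $G$ by the subgraph of Theorem 2.1. This does not increase the treewidth. Let $m=\max\{|E(G)|,n\}$, so $m=O(fn\log n)$. Colors with no remaining edges get empty labels and are ignored in queries.

Take a path decomposition with maximum bag size $w\le n$, where $w=O(\tau\log n)$. Set
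$$d=\Big\lfloor\frac{\ln(n/w)}{f\ln(200f)}\Big\rfloor,\qquad\eta=e^{-d/(2048f)}.$$
Then $\eta=O((w/n)^\gamma)$, so it suffices to construct labels of $O(f\eta m\log^2m)$ bits. If $d=0$, let every vertex store the whole graph and every color store its name. From now on assume $d\ge1$.

Apply Lemma 3.3 with $s=8f$, and let $N=M^f$. We have $M\le(60f)^d$ and $(200f)^{fd}\le n/w$. Since $200/60>e$, the parameters satisfy
$$K\ge e^{d/8},\qquad R^f=e^{d/16},\qquad p=2\eta,\qquad 3^d\le N\le e^{-d}\,\frac nw. \tag{2}$$
Lemma 2.3 divides $G$ into pieces $P_1,\dots,P_N$. As $N\le m$, each has at most $2m/N$ edges.

Call a color *heavy* if it has more than $m/K$ edges, and *light* otherwise. There are fewer than $K$ heavy colors. Give them distinct names in $[K-1]$, reserve $K$ as a dummy name, and give the light colors the names $K+1,K+2,\dots$. A record now takes $O((m/N)\log m)$ bits.

Let $\theta=e^{-3d/32}$. A piece is *crowded* for a light color $c$ if it has more than $\theta m/N$ edges of color $c$.

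For $\mathbf a\in[K]^f$ and $j\in[N]$, compute the edge-fault labels of $P_j-\mathbf a$, and define two kinds of lists.

- $\Phi_0(\mathbf a,j)$ lists the identifier and the edge-fault label of every boundary vertex of $P_j$.
- For a light color $c$, $\Phi_c(\mathbf a,j)$ lists the edge-fault labels of the $c$-colored edges of $P_j$. If $P_j$ is crowded for $c$, the list is empty.

Write each item in a slot of $\lambda=O(\log^2m)$ bits, reserving the all-zero string for an unused slot. Pad the values of $\Phi_0$ to $2w$ slots, and those of $\Phi_c$ to $\lfloor\theta m/N\rfloor$ slots. The definitions give the following fact.

> **(∗)** The record of $P_j$ determines $\Phi_0(\mathbf a',j)$ for every $\mathbf a'\in[K]^f$. Together with the name of $c$, it also determines $\Phi_c(\mathbf a',j)$ for every $\mathbf a'$.

***Labeling.*** Each nonempty label stores the numbers $n,m,f,w$ and the identifier or name of its owner. With $\mathcal S$ and $\mathsf{Msg}$ as in Lemma 3.2, it also stores the following.

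- **Label of a heavy color $a$:** the records of $P_j$ for all $j\in\mathcal S(a)$.
- **Label of a light color $c$:** the string $\mathsf{Msg}(\Phi_c)$, and the records of the pieces crowded for $c$.
- **Label of a vertex $v$:** the string $\mathsf{Msg}(\Phi_0)$, the records of $P_j$ for all $j\in\mathcal S(K)$, and the record of one piece containing $v$, if there is one.

***Answering queries.*** Given $\langle u,v,F\rangle$, list the names of the heavy colors in $F$. Pad the list with the dummy name $K$ to obtain $\mathbf a\in[K]^f$.

The labels at hand contain the record of $P_j$ for every $j\in\mathcal S(a_1)\cup\dots\cup\mathcal S(a_f)$. By (∗), the decoder can compute all the side information required by Lemma 3.2. It therefore recovers $\Phi_0(\mathbf a,j)$ and $\Phi_c(\mathbf a,j)$ for every $j\in[N]$ and every light $c\in F$.

Next it determines which terminals of each piece $P_j$ are connected in $P_j-F$. There are two cases.

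1. The record of $P_j$ appears in one of the given labels. Then the decoder computes $P_j-F$ directly.
2. The record does not appear. Then every terminal of $P_j$ is a boundary vertex, since a query vertex lying only in $P_j$ would have stored this record. Moreover, $P_j$ is not crowded for any light color of $F$. The recovered lists thus contain the edge-fault labels, in $P_j-\mathbf a$, of all terminals and all failed light edges. Deleting these edges from $P_j-\mathbf a$ gives $P_j-F$, so Theorem 2.2 decides connectivity for each pair of terminals.

Observation 2.4 now gives the answer.

***Length analysis.*** We bound each stored item using (2).

- The records indexed by a set $\mathcal S(a)$ take $fpN\cdot O((m/N)\log m)=O(f\eta m\log m)$ bits.
- A light color has at most $m/K$ edges. So at most $N/(K\theta)\le e^{-d/32}N$ pieces are crowded for it, and their records take $O(e^{-d/32}m\log m)$ bits.
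- The string $\mathsf{Msg}(\Phi_c)$ has at most $R^fN\cdot(\theta m/N)\lambda=e^{-d/32}m\lambda$ bits.
- The string $\mathsf{Msg}(\Phi_0)$ has at most $R^fN\cdot2w\lambda\le2e^{-15d/16}n\lambda$ bits.
- A single record takes $O(3^{-d}m\log m)$ bits.

Each of these is $O(f\eta m\log^2m)$, as required. ∎

### 4.2 Topologies of Large Treewidth

We now show that a topology of large treewidth can simulate arbitrary instances. The next lemma follows from an argument of Plotkin, Rao and Smith [PRS94], as adapted to sparse minors by Krivelevich and Nenadov (see [Kri19]). Appendix A gives the proof.

**Lemma 4.2.** *Let $H$ be a simple graph with $h$ vertices and maximum degree at most three. Every $n$-vertex graph without an $H$ minor has treewidth $O(\sqrt{hn\log n})$.*

As in [PST24b, Theorem 5.2], we spend one extra fault on deleting unwanted edges.

**Theorem 4.3.** *There is a constant $c_0>0$ for which the following holds. Let $G$ be an $n$-vertex topology of treewidth $\tau$, and suppose its colorings have $b$-bit connectivity labels for $f+1$ color faults. Then all colored graphs with at most $c_0\tau^2/(fn\log^2n)$ vertices have $O(b)$-bit connectivity labels for $f$ color faults.*

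*Proof.* Let $G'$ be such a colored graph, and sparsify it by Theorem 2.1. Let $\bot$ and $\star$ be two new colors.

Replace each vertex of degree $k$ by a $\bot$-colored path on $\max\{k,1\}$ vertices, and attach its incident edges to distinct vertices of this path. The resulting graph $H$ is simple and has maximum degree at most three. It has $O(c_0\tau^2/(n\log n))$ vertices. For small enough $c_0$, Lemma 4.2 shows that $H$ is a minor of $G$.

Fix the connected branch sets of this minor, and color $G$ as follows.

- Edges inside a branch set get the color $\bot$.
- For each edge of $H$, one edge between the corresponding branch sets gets its color.
- All remaining edges get the color $\star$.

Represent each vertex $v$ of $G'$ by a vertex $\hat v$ in a branch set of its path. For every set $F$ of original colors, $u$ and $v$ are connected in $G'-F$ exactly when $\hat u$ and $\hat v$ are connected in $G-(F\cup\{\star\})$.

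Apply the assumed scheme to this coloring. Give $v$ the labels of $\hat v$ and $\star$, and let each original color keep its label. Colors with no edges are ignored. ∎

## 5 Amortized Labels for General Graphs

Fix $f$. A *batch* consists of $N$ arbitrary colored graphs $G_1,\dots,G_N$ with the same vertex set $[n]$ and the same palette $[C]$, where $n\le C\le n^{O(1)}$. Each vertex and each color gets one label. From the labels of $u$, $v$ and $F$, the decoder must determine, for every $j$, whether $u$ and $v$ are connected in $G_j-F$.

### 5.1 Upper Bound

**Theorem 5.1.** *For every constant $f$ and all $N\ge N_0(n,C,f)$, batches have deterministic labels of $N\cdot\tilde O(n^{1-1/(f+1)})$ bits.*

*Proof.* We use the array of Maddah-Ali and Niesen [MN14]. Let $q=\lceil n^{1/(f+1)}\rceil$, let $K$ be the least multiple of $q$ exceeding $C$, and let $t=K/q$. Take $Y$ and $Z$ to be the families of $t$-subsets and $(t+1)$-subsets of $[K]$, and put
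$$S_a=\{y\in Y:a\in y\},\qquad z(a,y)=y\cup\{a\}.$$
If two different pairs satisfy $y\cup\{a\}=y'\cup\{a'\}$, then $a\ne a'$, and hence $a\in y'$. So (1) holds. Also,
$$\frac{|S_a|}{|Y|}=\frac1q,\qquad\frac{|Z|}{|Y|}=\frac{K-t}{t+1}<q.$$
This is therefore a $(K,M,q,1/q)$-array with $M=\binom Kt$.

Set $N_0=M^f$. Split the batch into groups of $N_0$ graphs, padding the last group with edgeless graphs. This at most doubles its size, so it suffices to treat $N=N_0$.

***Labeling.*** Let the record of $G_j$ be its certificate from Theorem 2.1, which takes $\tilde O(n)$ bits. Let $\Phi_v(\mathbf a,j)$ be the least identifier in the component of $v$ in $G_j-\mathbf a$. This value is determined by $v$, $\mathbf a$ and the record of $G_j$.

A color $a$ stores its name and the records indexed by $\mathcal S(a)$, in increasing order of index. The indices need not be stored. A vertex $v$ stores the parameters, its identifier, $\mathsf{Msg}(\Phi_v)$, and the records indexed by $\mathcal S(K)$.

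***Answering queries.*** Pad $F$ with the unused name $K$ to obtain $\mathbf a\in[K]^f$. By Lemma 3.2, the decoder recovers $\Phi_u(\mathbf a,j)$ and $\Phi_v(\mathbf a,j)$ for all $j$. These are equal exactly when $u$ and $v$ are connected in $G_j-F$.

***Length analysis.*** The records in a label take $(fN/q)\cdot\tilde O(n)$ bits. A message takes $O(q^fN\log n)$ bits. Both are $N\cdot\tilde O(n^{1-1/(f+1)})$. ∎

*Remark.* This $N_0$ is very large, but a batch of polynomial size already gives exponent $1-\Omega(1/f)$. Use Lemma 3.3 with $d=\lceil8\ln(C+1)\rceil$ and $s=\lceil fd/\ln n\rceil$. Then $K>C$, $R^f\le\sqrt n$ and $p\le2n^{-1/(512f)}$. The same proof gives $\tilde O(n^{1-1/(512f)})$ bits per graph, with $N_0=n^{O(f\log 2f)}$.

### 5.2 Lower Bound

The construction of [PST24b, Theorem 4.6] can be applied independently to each graph of a batch.

**Theorem 5.2.** *For every constant $f$ and every $N$, deterministic labels for batches require $\Omega(Nn^{1-1/(f+1)})$ bits.*

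*Proof.* Let $q=\lfloor(n-1)^{1/(f+1)}\rfloor$. Take $q$ paths that share only their first vertex $s$, and add isolated vertices to reach $n$. Each path has one link for every $f$-subset $F\subseteq[q]$. The link is either a single edge of color $q+1$, or $f$ parallel edges carrying the colors in $F$.

When $F$ fails, the end of a path is separated from $s$ exactly when its link for $F$ is of the second kind. Choose the kinds of all links independently in all $N$ graphs. The $2q+1$ labels of $s$, the path ends and the colors in $[q]$ then determine $Nq\binom qf$ arbitrary bits. For some choice, one of them has length $\Omega(Nq^f)$. ∎

## 6 Exact Distances in Planar Graphs

Lemma 3.2 places no restriction on the function $\Phi$. We can thus deliver distance information in place of connectivity labels.

**Theorem 6.1.** *There is a deterministic scheme that assigns labels of $\tilde O(fn^{1-\Omega(1/(f^2\log 2f))})$ bits to every colored, simple, unweighted planar graph $G$ on $n$ vertices. The labels of $u$, $v$ and $F$ determine $\operatorname{dist}_{G-F}(u,v)$ whenever $|F|\le f$.*

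We use two facts about simple planar graphs.

- For $1\le r\le n$, there is a division into $O(n/r)$ pieces, each with $O(r)$ edges and $O(\sqrt r)$ boundary vertices [Fre87].
- The distances among $k$ specified vertices of an unweighted $r$-vertex planar graph can be encoded in $\tilde O(\sqrt{rk})$ bits [AGMW18]. For a disconnected graph, encode each component separately and apply the Cauchy–Schwarz inequality.

*Proof.* ***Preprocessing.*** Let $d=\lfloor\ln n/(f\ln(400f))\rfloor$ and $\eta=e^{-d/(2^{14}f)}$. We construct labels of $\tilde O(f\eta n)$ bits. If $d=0$, storing the whole graph suffices.

Otherwise, apply Lemma 3.3 with $s=64f$. Put $N=M^f$ and $r=\lceil e^{d/16}\rceil\le2^d$. Then
$$K\ge e^{d/8},\qquad R^f=e^{d/128},\qquad p=2\eta,\qquad Nr\le(336f)^{fd}\le n.$$
Take the division with parameter $r$, and group its pieces into $N$ *bundles* of $O(n/(rN))$ pieces each. Define and name the heavy and light colors as in Theorem 4.1, with $m=3n$.

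For every piece $P$ in bundle $j$, let $\Phi(\mathbf a,j)$ list its index, its boundary vertices, and the encoding of their distances in $P-\mathbf a$. We use a fixed encoder, so this value is determined by $\mathbf a$ and the records of the bundle. Each piece contributes $\tilde O(r^{3/4})$ bits, and we pad all values to a common length.

***Labeling.*** Besides the parameters and its own name:

- a heavy color $a$ stores the records of the bundles in $\mathcal S(a)$;
- a light color stores the record of every piece in which it appears;
- a vertex stores $\mathsf{Msg}(\Phi)$, the records of the bundles in $\mathcal S(K)$, and the record of one piece containing it.

***Answering queries.*** Form $\mathbf a$ from the heavy colors of $F$ as before, and recover every $\Phi(\mathbf a,j)$ by Lemma 3.2. If the record of a piece $P$ is available, compute the distances among its terminals in $P-F$ directly.

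Otherwise, all terminals of $P$ are boundary vertices, and no light color of $F$ appears in $P$. Hence $P-F=P-\mathbf a$, and the required distances are among the recovered values. Observation 2.4 gives $\operatorname{dist}_{G-F}(u,v)$.

***Length analysis.*** The bundles in a set $\mathcal S(a)$ have $O(fpn)=O(f\eta n)$ edges in total. A light color stores $O(rn/K)=O(e^{-d/16}n)$ edges. A single piece has $O(r)=O(n/N)=O(3^{-d}n)$ edges. The message has
$$R^f\cdot O(n/r)\cdot\tilde O(r^{3/4})=\tilde O(e^{d/128-d/64}\,n)$$
bits. All labels therefore have $\tilde O(f\eta n)$ bits. ∎

## 7 Conclusion

For graphs of treewidth $n^{1-\Omega(1)}$, the exponent of the label length is $1-1/\mathrm{poly}(f)$. For arbitrary graphs, the amortized exponent is exactly $1-1/(f+1)$. These results do not fully settle the question of [PST24b], and the following problems remain.

- Does a single graph of nearly linear treewidth have labels of $n^{1-1/\mathrm{poly}(f)}$ bits? By Theorem 4.3, it is enough to treat one family of such topologies. By Theorem 5.1, a negative answer needs an argument that fails for batches. It also remains open whether $\tilde O(n^{2/3})$ bits suffice for $f=2$.
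- Can $f^2\log 2f$ be replaced by $O(f)$ for planar graphs, or for bounded treewidth? Our proof loses one factor of $f$ in the rate $R^f$, and another in the number of pieces $M^f$.
- Can coded labels support routing with short headers? Our decoder processes all pieces of the graph before it answers.

## A Sparse Minors: Proof of Lemma 4.2

Let $G$ be a graph with $k\le n$ vertices and no $H$ minor. We find $O(\sqrt{hk\log n})$ vertices whose removal leaves components of size at most $3k/4$. Applying this recursively to the components gives a tree decomposition. Its width is bounded by a geometric sum, which is $O(\sqrt{hn\log n})$.

Let $\varepsilon=\sqrt{h\log_2 n/k}$. If $\varepsilon>1$, remove all vertices. Otherwise put $D=2\lceil(\log_2n)/\varepsilon\rceil$.

We maintain a partition of the vertices into sets $A,B,U$, starting with all vertices in $U$. It satisfies two invariants.

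- The set $A$ has at most $\varepsilon|A|$ neighbors in $U$.
- For some $I\subseteq V(H)$, the set $B$ is the union of branch sets $B_x$, $x\in I$, of an $H[I]$ minor. Each branch set has at most $3D$ vertices.

While $|U|>3k/4$, perform the first applicable step.

1. If some $B_x$ has no neighbor in $U$, move it to $A$ and remove $x$ from $I$.
2. If a nonempty set $W\subseteq U$ with $|W|\le|U|/2$ has at most $\varepsilon|W|$ neighbors in $U\setminus W$, move $W$ to $A$.
3. Otherwise, each ball in $G[U]$ grows by a factor exceeding $1+\varepsilon$ per step until it contains more than half of $U$. So $G[U]$ has diameter at most $D$. Choose $x\in V(H)\setminus I$, which exists because $H$ is not a minor of $G$. For each of its at most three neighbors $x'\in I$, choose a vertex of $U$ adjacent to $B_{x'}$. Join the chosen vertices by at most two shortest paths in $G[U]$, or take any single vertex of $U$ if none were chosen. Move the resulting set $B_x$ to $B$, and add $x$ to $I$.

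Each step preserves the invariants. Vertices only move from $U$ to $B$ or $A$, or from $B$ to $A$, so the process ends.

At the end, $|U|\le3k/4$. The last step was of type 2 or 3. After a step of type 2 we have $|U|>3k/8$, and after a step of type 3 we have $|A|<k/4$. In both cases $|A|\le3k/4$.

Now remove $B$ and the neighbors of $A$ in $U$. Every remaining component lies in $A$ or in $U$. The number of removed vertices is at most $3Dh+\varepsilon k=O(\sqrt{hk\log n})$. ∎
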